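\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Matrix Elements and Upper Bounds for $\Delta Q=2$ Hyperon Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flavor symmetry relates most of the four-quark matrix elements for
$B_1^-\to B_2^+l^-l'^-$ to proton expectation values already computed in
lattice QCD. We bound the others for arbitrary three-quark wave functions.
The $V-A$ matrix element, whose bag model value underlies the existing
short-range predictions, is shown to vanish identically in that model. For
contact interactions of strength $G_F^2/\Lambda$, all twelve branching ratios
are at most about $10^{-14}\,(\mathrm{GeV}/\Lambda)^2$.
\end{abstract}

Nuclear double $\beta$ decay gives no direct information on lepton number
violation involving muons or strange quarks. The hyperon decays
$B_1^-\to B_2^+l^-l'^-$ do. The present limits on their branching ratios are
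$4.0\times10^{-8}$ for $\Xi^-\to p\mu^-\mu^-$ \cite{HyperCP},
$6.7\times10^{-5}$ for $\Sigma^-\to pe^-e^-$ and $2.0\times10^{-5}$ for
$\Xi^-\to\Sigma^+e^-e^-$ \cite{BES}. Li \cite{Li} described these decays by a
general six-fermion interaction. Taking its hadronic matrix elements to be
$M^3\sim1$ GeV$^3$ on dimensional grounds, he suggested $10^{-10}$ as an
optimistic upper bound. The nonlocal exchange of light neutrinos has been
studied in loop models \cite{loop,HLP}, in chiral perturbation theory
\cite{Zhao} and on the lattice \cite{Davoudi}. For the local interaction we
know of only one calculation, a bag model evaluation of $\Sigma^-\to p$ with
two $V-A$ currents \cite{bag}. It is the input to the predictions for heavy
neutrinos and doubly charged scalars in Ref.~\cite{HLP}, where the other
channels are left open for lack of matrix elements.

Here we treat every operator in Li's interaction and every channel, at leading
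order in the baryon recoil. In the $SU(3)$ limit the octet transitions depend
on 21 constants. We show that four of them vanish and that thirteen, including
all those for scalar operators, equal proton matrix elements computed by
G\"ockeler et al.\ \cite{lat} in a study of higher twist. The other four, and
the $\Omega^-$ amplitudes, are bounded by an inequality valid in any
three-quark model. We also show that the result of Ref.~\cite{bag} should be
zero, and replace it by a value tied to data. The use of $SU(3)$ to borrow
double $\beta$ matrix elements from other processes goes back to the work on
$\pi^-\to\pi^+$ in Ref.~\cite{pions}.

With $\Delta=M_1-M_2$ the baryon mass difference, the channels are as follows.
\begin{enumerate}
\item $\Delta S=0$
\[
\Sigma^-\to\Sigma^+\,ee,\qquad \Delta=8.08\ \mathrm{MeV}
\]
\item $\Delta S=1$
\begin{align*}
\Sigma^-&\to p\,(ee,\ \mu e,\ \mu\mu), & \Delta&=259.2\ \mathrm{MeV}\\
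\Xi^-&\to\Sigma^+(ee,\ \mu e), & \Delta&=132.3\ \mathrm{MeV}
\end{align*}
\item $\Delta S=2$
\begin{align*}
\Xi^-&\to p\,(ee,\ \mu e,\ \mu\mu), & \Delta&=383.4\ \mathrm{MeV}\\
\Omega^-&\to\Sigma^+(ee,\ \mu e,\ \mu\mu), & \Delta&=483.1\ \mathrm{MeV}
\end{align*}
\end{enumerate}

\bigskip
\noindent\underline{\textbf{Effective interactions}}
\medskip

We write the interaction of Ref.~\cite{Li} as
\begin{equation}
L=\frac{G_F^2}{\Lambda}\sum_n c_n\,O_n\,j_n+\mathrm{h.c.}
\label{L}
\end{equation}
The lepton current $j$ is $\bar e\Gamma e^c$, $\bar\mu\Gamma\mu^c$ or
$\bar e\Gamma\mu^c+\bar\mu\Gamma e^c$. By Fermi statistics it is nonzero only
for $\Gamma=1,\gamma_5,\gamma_\mu\gamma_5$. The four-quark operator $O$ is
therefore a Lorentz scalar or vector. Bases for such operators are known
\cite{basis}; we choose one adapted to parity. Below, $D$ and $D'$ stand for
$d$ or $s$.

A Fierz transformation brings any scalar operator to a sum of products of color
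singlet bilinears. The scalars are thus spanned by
\begin{equation}
(\bar u\Gamma D)(\bar u\Gamma D'),\qquad
(\bar u\Gamma D)(\bar u\Gamma\gamma_5D'),\qquad
\Gamma=1,\ \gamma_5,\ \gamma^\mu,\ \gamma^\mu\gamma_5,\ \sigma^{\mu\nu},
\label{scalars}
\end{equation}
with Lorentz indices contracted. We label the five cases $S,P,V,A,T$.

A vector operator contains three Weyl spinors of one kind and one of the other.
The three can be coupled to spin $1/2$ in two independent ways. Both can be
chosen so that the contracted pair consists of a $\bar u$ and a down-type
quark. The vectors are thus spanned by
\begin{equation}
(\bar u\gamma^\mu\Gamma\,t\,D)(\bar u\Gamma'\,t\,D'),\qquad
\Gamma,\Gamma'\in\{1,\gamma_5\},
\label{vectors}
\end{equation}
where the color structure $t\otimes t$ is $1\otimes1$ or $t^a\otimes t^a$.

As for allowed $\beta$ transitions, we evaluate the matrix elements with both
baryons at rest. We divide the covariant matrix element by $2\sqrt{M_1M_2}$,
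so that $\langle B_2|O|B_1\rangle$ has dimension three and plays the role of
Li's $M^3$. Parity and rotational invariance leave only
\begin{itemize}
\item[(a)] the five scalars $(\bar u\Gamma D)(\bar u\Gamma D')$;
\item[(b)] the time components $\gamma^0\otimes1$ and
$\gamma^0\gamma_5\otimes\gamma_5$;
\item[(c)] the space components $\gamma^i\gamma_5\otimes1$ and
$\gamma^i\otimes\gamma_5$.
\end{itemize}
Counting color, there are four operators in (b) and four in (c). Between octet
baryons, (a) and (b) are spin independent, while (c) is proportional to
$\sigma^i$. In the latter case we quote the coefficient of $\sigma^i$. Only (c)
can connect spin $3/2$ to spin $1/2$, so only vector operators contribute to
$\Omega^-\to\Sigma^+$ at this order.

\bigskip
\noindent\underline{\textbf{Relation to proton matrix elements}}
\medskip

Fix the Dirac and color structure $\Gamma_1\otimes\Gamma_2$, and abbreviate
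\[
|ab\rangle\langle cd|\equiv(\bar q_a\Gamma_1q_c)(\bar q_b\Gamma_2q_d),\qquad
\{ab\}=ab+ba,\qquad [ab]=ab-ba .
\]
The decay operators are $O_{DD'}=|uu\rangle\langle DD'|$. Their flavor tensors
are traceless, because no flavor is both created and destroyed. Hence the part
symmetric in $DD'$ is a pure $\mathbf{27}$ and the antisymmetric part is a pure
$\mathbf{10}$. The same two multiplets contain the traceless operators
\begin{align*}
Q_{27}&=|uu\rangle\langle uu|-|dd\rangle\langle dd|
-|\{us\}\rangle\langle\{us\}|+|\{ds\}\rangle\langle\{ds\}|,\\
Q_{10}&=|\{du\}\rangle\langle[du]|+|\{us\}\rangle\langle[us]|
+|\{sd\}\rangle\langle[sd]| .
\end{align*}
Let $R=\langle p|Q_{27}|p\rangle$ and $R'=\langle p|Q_{10}|p\rangle$. In QCD
with three degenerate quarks,
\begin{align}
\langle\Sigma^+|O_{dd}|\Sigma^-\rangle&=\langle p|O_{ss}|\Xi^-\rangle=R,
\nonumber\\
\langle p|O_{ds}|\Sigma^-\rangle&=\langle\Sigma^+|O_{sd}|\Xi^-\rangle
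=-\tfrac12(R-R'),\label{SU3}\\
\langle p|O_{sd}|\Sigma^-\rangle&=\langle\Sigma^+|O_{ds}|\Xi^-\rangle
=-\tfrac12(R+R').\nonumber
\end{align}

To prove this, note that $\mathbf{27}$ and $\mathbf{10}$ each occur once in
$\mathbf 8\otimes\mathbf 8$. By the Wigner--Eckart theorem, the ratios of
matrix elements within each multiplet can be computed in any realization of
$SU(3)$ in which they are not all zero. Let $|ab\rangle\langle cd|$ act on the
first two of three flavor labels, and represent a baryon with quark content
$xxy$ by
\[
\phi=\frac{2xxy-xyx-yxx}{\sqrt6}\qquad\text{or}\qquad
\chi=\frac{xyx-yxx}{\sqrt2}.
\]
This also fixes our phases.

For the $\mathbf{27}$ use $\phi$ for both baryons. Then $Q_{27}$ in the proton
gives $2/3$, as do the two elements in the first line of (\ref{SU3}). The four
$\Delta S=1$ elements give $-1/3$. For the $\mathbf{10}$ use $\chi$ for the
initial baryon and $\phi$ for the final one. Then $Q_{10}$ in the proton gives
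$2/\sqrt3$, the second line gives $1/\sqrt3$ and the third gives $-1/\sqrt3$.
Taking ratios yields (\ref{SU3}).

There are two simplifications. For the scalars (a) we have $O_{ds}=O_{sd}$, so
$R'=0$. One number per operator then fixes all four octet transitions. This
leaves $5+8+8=21$ constants in all. Next,
\begin{equation}
R=0\qquad\text{for}\qquad \gamma^0\gamma_5\otimes\gamma_5
\quad\text{and}\quad\gamma^i\otimes\gamma_5,
\label{PT}
\end{equation}
with either color structure. In these cases $iQ_{27}$ is Hermitian. The
antiunitary symmetry $PT$ reverses the spin of a proton at rest. Under $PT$
the bilinears $\bar q\gamma^\mu q'$ and $\bar qi\gamma_5q'$ are even, while
$\bar q\gamma^\mu\gamma_5q'$ is odd. The first expectation value must
therefore be odd in the spin and the second even. Rotational invariance
requires the opposite, so both vanish.

The operators $Q_{27}/10$ and $Q_{10}$ are exactly those in Eqs.~(11) and (15)
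of Ref.~\cite{lat}. They were chosen there because they do not mix with
operators of lower dimension. That paper tabulates covariant proton matrix
elements divided by $m_p^4$. We obtain $R$ by multiplying its Table 2 by
$5m_p^3=4.13$ GeV$^3$. In units of $10^{-3}$ GeV$^3$,
\begin{equation}
\begin{array}{c|ccccc}
 & S & P & V & A & T\\ \hline
R & 7.4\pm1.2 & -5.5\pm1.1 & 3.1\pm1.7 & -5.0\pm1.6 & 7.3\pm4.0
\end{array}
\label{Rtab}
\end{equation}
As a check on the translation from Euclidean conventions, the Minkowski Fierz
identity gives the $t^a\otimes t^a$ version of $S$ as
\[
-\tfrac18\left(R_S+R_P+R_V-R_A+\tfrac12R_T\right)-\tfrac16R_S=-2.9 .
\]
The directly tabulated value is $-2.9\pm0.5$ in the same units.

The constant $R'$ is the difference of the two flavor structures in Tables 3
and 4 of Ref.~\cite{lat}. Only one of the two is nonzero for a given Dirac
structure. Multiplying by $m_p^3/2$, we find, again in $10^{-3}$ GeV$^3$,
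\begin{equation}
\begin{array}{c|cccc}
|R'| & \gamma^0\otimes1 & \gamma^0\gamma_5\otimes\gamma_5 &
\gamma^i\gamma_5\otimes1 & \gamma^i\otimes\gamma_5\\ \hline
1\otimes1 & 1.2\pm0.7 & 1.4\pm0.7 & 6.6\pm0.7 & 6.4\pm0.6\\
t^a\otimes t^a & 0.2\pm0.2 & 0.2\pm0.2 & 1.4\pm0.2 & 2.0\pm0.2
\end{array}
\label{Rptab}
\end{equation}
No quark model enters (\ref{SU3})--(\ref{Rptab}). Every entry is at least two
orders of magnitude below 1 GeV$^3$.

The errors shown are statistical, and we add them linearly when combining
entries. The lattice values are bare, quenched results for Wilson quarks at one
spacing, $a^{-1}\simeq2.1$ GeV, extrapolated to the chiral limit. We return to
these limitations at the end.

\bigskip
\noindent\underline{\textbf{Three-quark states}}
\medskip

We still need $R$ for $\gamma^0\otimes1$ and $\gamma^i\gamma_5\otimes1$, and
the $\Omega^-$ matrix elements. Consider any model in which a baryon is a color
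singlet state of three quarks and the operators are normal ordered. The
dependence of the wave function on positions, Dirac indices and flavors is
arbitrary, and $SU(3)$ symmetry is not required. Bag and potential models are
special cases.

Let $\alpha,\beta,\dots$ denote combined color and Dirac indices, and keep only
the quark annihilation part of each field. Define the density of pairs at zero
separation,
\[
\rho_{qq'}(B)=\int d^3x\sum_{\alpha\beta}
\bigl\|\,q'_\beta(x)q_\alpha(x)|B\rangle\bigr\|^2
=\langle B|\int d^3x:\!(q^\dagger q)(q'^\dagger q')\!:|B\rangle .
\]
For each component of (\ref{vectors}) with color structure $1\otimes1$, the
matrices $U=\gamma^0\Gamma_1$ and $U'=\gamma^0\Gamma_2$ are unitary, and
\[
\langle B_2|O_{DD'}|B_1\rangle=\int d^3x\sum
U_{\alpha\gamma}U'_{\beta\delta}\,
\bigl\langle u_\beta u_\alpha B_2\big|D'_\delta D_\gamma B_1\bigr\rangle .
\]
Since $U\otimes U'$ preserves the norm, the Schwarz inequality gives
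\begin{equation}
|\langle B_2|O_{DD'}|B_1\rangle|^2\le\rho_{uu}(B_2)\,\rho_{DD'}(B_1).
\label{CS}
\end{equation}
Every quark pair is antisymmetric in color. Thus $t^a\otimes t^a$ acts as
$-2/3$, and (\ref{CS}) holds for that color structure too.

In the $SU(3)$ limit, (\ref{CS}) and the first line of (\ref{SU3}) give
\begin{equation}
|R|\le\rho\equiv\rho_{uu}(p)
\label{Rbound}
\end{equation}
for the four missing constants. The density $\rho$ is itself the value of $R$
for $\gamma^0\otimes\gamma^0$. It is the sum of the spin-two entry in Table 1
of Ref.~\cite{lat} and a quarter of the trace in Table 2. The two color
structures give
\begin{align*}
\rho&=5m_p^3\,(8.4+7.4/4)\times10^{-4}
=(4.2\pm1.0)\times10^{-3}\ \mathrm{GeV}^3,\\
\rho&=\tfrac32\cdot5m_p^3\,(4.5+18.2/4)\times10^{-4}
=(5.6\pm1.0)\times10^{-3}\ \mathrm{GeV}^3 .
\end{align*}
These would coincide for a pure three-quark state, and we use the larger one.
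The bound (\ref{Rbound}) also applies to $R_S$ and $R_P$, whose lattice values
saturate it within errors.

For the $\Omega^-$ write $\langle\Sigma^+|O^i|\Omega^-\rangle=g\,S^i$, where the
$2\times4$ transition spin matrices satisfy
$S^iS^{j\dagger}=\delta^{ij}-\sigma^i\sigma^j/3$. Since $\|S^3\|^2=2/3$,
(\ref{CS}) gives
\begin{equation}
|g|^2\le\tfrac32\,\rho_{uu}(\Sigma^+)\,\rho_{ss}(\Omega^-).
\label{Omega}
\end{equation}
The $\Omega^-$ has three $ss$ pairs. For the numerical results we assume that
each has the same contact density as the $uu$ pair in the proton, so that
$|g|^2\le\frac92\rho^2$.

Color antisymmetry has a sharper consequence for the operator
\[
O_L=(\bar u^a\gamma^\mu P_LD^a)(\bar u^b\gamma_\mu P_LD'^b),\qquad
P_{L,R}=\tfrac12(1\mp\gamma_5),
\]
where $a,b$ are now colors. This operator is generated by a heavy Majorana
neutrino, or by a doubly charged scalar coupled to two $W$ bosons. The Fierz
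identity for anticommuting left-handed fields reads
\[
O_L=(\bar u^b\gamma^\mu P_LD^a)(\bar u^a\gamma_\mu P_LD'^b).
\]
So $O_L$ is even under the exchange of the colors of the two $u$ quarks, while
the final baryon is odd. Therefore
\begin{equation}
\langle B_2|O_L|B_1\rangle=0
\label{zero}
\end{equation}
for all three-quark states, at any momentum transfer and for any quark masses.
This is the argument of Miura and Minamikawa, K\"orner, and Pati and Woo for
the $\Delta I=1/2$ rule \cite{PW}. In nonleptonic decays it removes one part of
the Hamiltonian. Here it removes the entire amplitude.

Equation (\ref{zero}) contradicts the bag model value
$A=3.56\times10^{-4}$ GeV$^3$ found in Ref.~\cite{bag} and used in
Ref.~\cite{HLP}, so we check it directly. For an orbital with upper component
$F$ and lower component $iG\,\boldsymbol\sigma\cdot\hat{\mathbf r}$, the
currents are
\begin{gather*}
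V^0=F^2+G^2,\qquad
\mathbf V=\pm2FG\,\hat{\mathbf r}\times\boldsymbol\sigma,\qquad A^0=0,\\
\mathbf A=(F^2-G^2)\,\boldsymbol\sigma
+2G^2\,\hat{\mathbf r}\,(\boldsymbol\sigma\cdot\hat{\mathbf r}).
\end{gather*}
After averaging over angles the $VA$ terms drop out, and
\[
\mathbf V_1\cdot\mathbf V_2
=\tfrac83F^2G^2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2,\qquad
\mathbf A_1\cdot\mathbf A_2
=\left(F^4-\tfrac23F^2G^2+G^4\right)\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2 .
\]
The product of the two $V-A$ currents is thus
$(F^2+G^2)^2(1-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)$. It vanishes
because the final $uu$ pair has spin one. The cancellation requires the term
$\mathbf V_1\cdot\mathbf V_2$, which is absent from the integrals listed in
Ref.~\cite{bag}.

The matrix element of $O_L$ therefore comes entirely from components beyond
three quarks. Call its $\mathbf{27}$ constant $R_L$. The lattice calculation
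is not restricted to three-quark states, and (\ref{Rtab}) gives
\[
R_L=\tfrac14(R_V+R_A)=(-0.5\pm0.8)\times10^{-3}\ \mathrm{GeV}^3 .
\]
There is also an independent determination. The proof of (\ref{SU3}) shows that
$R_L$ equals the $\Xi^0\to n$ matrix element of $(\bar d\gamma^\mu P_Ls)^2$.
He, Tandean and Valencia \cite{HTV} write the latter as
$4\pi f_\pi^3\hat\beta_{27}$. At leading chiral order they obtain
$\hat\beta_{27}=0.076\pm0.015$ from the $S$ wave of $\Sigma^+\to n\pi^+$. With
$f_\pi=92$ MeV,
\begin{equation}
|R_L|=(0.75\pm0.15)\times10^{-3}\ \mathrm{GeV}^3,
\label{RL}
\end{equation}
where the error does not include higher chiral orders. The two determinations
are compatible. In the normalization of Ref.~\cite{bag}, (\ref{RL}) corresponds
to $|A|=4|R_L|=3.0\times10^{-3}$ GeV$^3$. This raises the short-range rates of
Refs.~\cite{bag,HLP} by a factor of about 70.

\bigskip
\noindent\underline{\textbf{Decay rates}}
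\medskip

The amplitude following from (\ref{L}) is
$2(G_F^2/\Lambda)\,\bar u(k)Xv(k')$, with
\[
X=a_S+a_P\gamma_5+a_0\gamma^0\gamma_5
-\mathbf a\cdot\boldsymbol\gamma\gamma_5 .
\]
Each $a$ is the sum of $c_n\langle B_2|O_n|B_1\rangle$ over the operators
multiplying that lepton current. The vector $\mathbf a$ is
$a_G\boldsymbol\sigma$ for an octet hyperon and $a_\Omega\mathbf S$ for the
$\Omega^-$. Its spin averaged square $\overline{|\mathbf a|^2}$ is $3|a_G|^2$
or $|a_\Omega|^2$, and it does not interfere with the other terms.

Let the leptons have masses $m,m'$ and energies $E$ and $E'=\Delta-E$. Without
recoil their directions are independent, so the angular integrals reduce the
phase space integral of $\sum|\bar uXv|^2$ to
\[
\frac1{8\pi^3}\int dE\,|\mathbf k||\mathbf k'|\;
\mathrm{Tr}\left[(E\gamma^0+m)\,X\,(E'\gamma^0-m')\,
\gamma^0X^\dagger\gamma^0\right].
\]
Evaluating the trace gives
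\begin{equation}
\begin{split}
\Gamma=N\kappa\,\frac{G_F^4\Delta^5}{60\pi^3\Lambda^2}
\Bigl[&\bigl(|a_S|^2+\overline{|\mathbf a|^2}\bigr)f_-
+\bigl(|a_P|^2+|a_0|^2\bigr)f_+\\
&+2\,\mathrm{Re}(a_Pa_0^*)\,f_0\Bigr],
\end{split}
\label{rate}
\end{equation}
where $N=2$ for identical leptons, $N=4$ for $\mu e$, and
\[
\{f_\pm,\ f_0\}=\frac{30}{\Delta^5}\int_m^{\Delta-m'}dE\,
|\mathbf k||\mathbf k'|\,\{EE'\pm mm',\ Em'+E'm\}.
\]
We have included the usual kinematic factor $\kappa=[(M_1+M_2)/2M_1]^3$. For a
constant scalar form factor, the exact factor is
$[(M_1+M_2)^2-q^2]^{3/2}/(2M_1)^3$, which differs from $\kappa$ by less than
5\% in all channels.

Let $\mathcal B_0$ be the branching ratio when $\Lambda=1$ GeV and the bracket
in (\ref{rate}) equals $10^{-4}f_+$ GeV$^6$. We use the lifetimes $1.479$,
$1.639$ and $0.821$, in units of $10^{-10}$ s, for $\Sigma^-$, $\Xi^-$ and
$\Omega^-$. The last column of the table refers to heavy neutrinos and is
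explained below.
\[
\begin{array}{l|cc|cc}
 & f_+ & f_- & \mathcal B_0 & \mathcal B_N\\ \hline
\Sigma^-\to\Sigma^+ee & 0.98 & 0.94 & 1.5\times10^{-23} & 5.9\times10^{-25}\\
\Sigma^-\to pee & 1 & 1 & 3.7\times10^{-16} & 8.0\times10^{-19}\\
\Sigma^-\to p\mu e & 0.45 & 0.45 & 3.3\times10^{-16} & 7.2\times10^{-19}\\
\Sigma^-\to p\mu\mu & 0.15 & 0.030 & 5.6\times10^{-17} & 7.2\times10^{-20}\\
\Xi^-\to\Sigma^+ee & 1 & 1 & 1.7\times10^{-17} & 3.7\times10^{-20}\\
\Xi^-\to\Sigma^+\mu e & 0.019 & 0.019 & 6.5\times10^{-19} & 1.4\times10^{-21}\\
\Xi^-\to pee & 1 & 1 & 2.6\times10^{-15} & 2.9\times10^{-19}\\
\Xi^-\to p\mu e & 0.70 & 0.70 & 3.6\times10^{-15} & 4.1\times10^{-19}\\
\Xi^-\to p\mu\mu & 0.57 & 0.29 & 1.5\times10^{-15} & 1.3\times10^{-19}\\
\Omega^-\to\Sigma^+ee & 1 & 1 & 4.1\times10^{-15} & -\\
\Omega^-\to\Sigma^+\mu e & 0.79 & 0.79 & 6.5\times10^{-15} & -\\
\Omega^-\to\Sigma^+\mu\mu & 0.73 & 0.48 & 3.0\times10^{-15} & -
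\end{array}
\]

For any mixture of scalar operators, (\ref{SU3}), (\ref{Rtab}) and (\ref{rate})
determine all nine octet rates in terms of $c_n/\Lambda$. Both the couplings
and the lattice input cancel in the ratios
\[
\frac{\mathcal B(\Xi^-\to\Sigma^+ee)}{\mathcal B(\Sigma^-\to pee)}=0.046,
\qquad
\frac{\mathcal B(\Xi^-\to\Sigma^+\mu e)}{\mathcal B(\Sigma^-\to p\mu e)}=0.0019 .
\]

For a general interaction, first take a single basis operator with $c_n=1$.
Since $f_-\le f_+$, the bracket in (\ref{rate}) is at most $wf_+$, where $w$ is
the spin averaged square of its matrix element. Raising each lattice input by
its error, we find
\[
\begin{array}{l|c|c}
\text{operators} & \text{upper bound on }w & 10^{-4}\ \mathrm{GeV}^6\\ \hline
\text{(a)} & \max R^2 & 1.3\\
\text{(b)} & \max\{\rho^2,\ \tfrac14(\rho+|R'|)^2\} & 0.44\\
\text{(c), octet, }\Delta S=0,2 & 3\rho^2 & 1.3\\
\text{(c), octet, }\Delta S=1 & \tfrac34(\rho+|R'|)^2 & 1.5\\
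\text{(c), }\Omega^- & \tfrac92\rho^2 & 2.0
\end{array}
\]
Thus the mass parameter of Ref.~\cite{Li} satisfies
$M=w^{1/6}\lesssim0.24$ GeV for every operator in the basis. The square root of
the rate is the norm of an amplitude linear in the $c_n$. The triangle
inequality then gives, whatever the interference,
\begin{equation}
\mathcal B(B_1^-\to B_2^+l^-l'^-)\le2\,\mathcal B_0\,
\Bigl(\sum_n|c_n|\Bigr)^2\Bigl(\frac{\mathrm{GeV}}{\Lambda}\Bigr)^2 .
\label{main}
\end{equation}

For heavy Majorana neutrinos $N_i$ with mixings $U_{li}$, integrating out the
$N_i$ gives, up to a phase,
\[
L=4G_F^2\sum_{DD'}\sum_{ll'}V_{uD}V_{uD'}\,\eta_{ll'}\,O_L\;\bar lP_Rl'^c,
\qquad \eta_{ll'}=\sum_i\frac{U_{li}U_{l'i}}{m_i}.
\]
We neglect QCD running, which reduces this coefficient. By (\ref{SU3}), all
four octet transitions have
$|a_S|/\Lambda=|a_P|/\Lambda=2|V_{uD}V_{uD'}\eta_{ll'}R_L|$. The $\Omega^-$
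amplitude vanishes at this order. With the central value in (\ref{RL}),
$V_{ud}=0.974$ and $V_{us}=0.2243$, the branching ratio is
$\mathcal B_N\,|\eta_{ll'}\cdot\mathrm{GeV}|^2$. Unitarity of the mixing matrix
implies $|\eta_{ll'}|\le1/\min_i m_i$. So any number of neutrinos heavier than
3 GeV, with any mixing, gives branching ratios below about $10^{-19}$.

The results above have different standing. Equations (\ref{SU3}) and
(\ref{PT}) are exact in $SU(3)$ symmetric QCD. Equations (\ref{CS}) and
(\ref{zero}) are exact for three-quark states. The numerical coefficient in
(\ref{main}) is not a rigorous limit in QCD. For some vector operators it
relies on the three-quark description, and for the $\Omega^-$ also on the
assumed pair density. It neglects recoil terms, which matter most for
$\Delta S=2$. It also carries the systematic errors of the lattice input and of
$SU(3)$ breaking. For example, the one renormalization factor quoted in
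Ref.~\cite{lat} is about $0.7$, and using the mean octet mass in place of $m_p$
would raise the matrix elements by $1.8$. We therefore judge the amplitudes to
be uncertain by about a factor of two. Light neutrino exchange is not described
by (\ref{L}) and is not covered.

Within these uncertainties, for $\sum_n|c_n|\le1$ no channel exceeds
$1.3\times10^{-14}(\mathrm{GeV}/\Lambda)^2$, and no $\Sigma^-$ channel exceeds
$8\times10^{-16}(\mathrm{GeV}/\Lambda)^2$. At $\Lambda=1$ GeV, the choice that
leads to $10^{-10}$ in Ref.~\cite{Li}, the upper bound is lower by four orders
of magnitude. If instead $G_F^2/\Lambda=(1\ \mathrm{TeV})^{-5}$, all twelve
branching ratios are below about $10^{-24}$.

\end{document}
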